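\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\hh}{\hat{h}_A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spe}{sp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rqu}[thm]{Remark}
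\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Small points over radical extensions]{Points of small height on an abelian variety over radical extensions of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $k$ and let $\Gamma\subset k^*$ be a finitely generated group. Plessis's extension of a conjecture of Rémond predicts a gap for the Néron--Tate height over the field generated by all roots of all elements of $\Gamma$. Plessis obtained such a gap for the $p$-power roots of one number and an elliptic curve supersingular above $p$.

We treat every abelian variety and roots of every order, up to the square of a logarithm. If $\Gamma$ contains no unit of infinite order, a non-torsion point of $A(k(\mu_\infty,\Gamma^{1/N}))$ has height at least $c/(\log 2N)^2$. The powers of any finitely many primes may be omitted from $N$ in this bound.
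\end{abstract}

\maketitle

\section{Introduction}

We use the following notation.
\begin{itemize}
\item $k$ is a number field, $\OO_k$ its ring of integers and $\overline{k}$ an algebraic closure;
\item $\mu_n$ is the group of $n$-th roots of unity and $\mu_\infty=\bigcup_n\mu_n$;
\item $h$ is the absolute logarithmic Weil height;
\item $A$ is an abelian variety over $k$ of dimension $g\geq1$, and $\hh$ is the Néron--Tate height of a symmetric ample line bundle (changing the bundle only changes the constants);
\item for a subgroup $\Gamma\subset k^*$, an integer $N\geq 1$ and a set of primes $S$:
\begin{itemize}
\item $\Gamma^{1/N}=\{x\in\overline{k}^*\mid x^N\in\Gamma\}$ and $\Gamma_\sat=\bigcup_N\Gamma^{1/N}$;
\item $\Gamma_{\sat,S}$ is the union of the $\Gamma^{1/s}$, where all prime factors of $s$ lie in $S$;
\item $k_{S,N}=k(\mu_\infty,\Gamma_{\sat,S},\Gamma^{1/N})$, so that $k(\Gamma_\sat)=\bigcup_N k_{S,N}$.
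\end{itemize}
\end{itemize}

Rémond \cite[Conjecture 3.4]{Remond} conjectured that, on a torus or an abelian variety, the small points rational over the field of definition of a subgroup of finite rank lie in the saturation of that subgroup. Plessis \cite[Conjecture 1.4]{Plessis} extended this to products $\G_m^n\times A$. For subgroups of the toric factor, his extension adds the following assertion.

\begin{conj}\label{conj}
Let $\Gamma\subset k^*$ be finitely generated. There is $c>0$ such that $\hh(P)\geq c$ for all $P\in A(k(\Gamma_\sat))\setminus A_\tors$.
\end{conj}

Two results in this direction are closest to ours. The first contains the case where $\Gamma$ has rank zero.

\begin{thm}[Baker--Silverman \cite{BS}]\label{thm BS}
There is $c>0$ such that $\hh(P)\geq c$ for every non-torsion point $P$ of $A$ defined over an abelian extension of $k$.
\end{thm}

\begin{thm}[Plessis {\cite[Théorème 1.9]{Plessis}}]\label{thm Plessis}
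Let $E/k$ be an elliptic curve, $a\in k^*$, and $p$ an odd prime unramified in $k$. If $E$ is supersingular at a place above $p$, then $\hat h_E$ has a positive lower bound on $E(k(\langle a\rangle_{\sat,\{p\}}))\setminus E_\tors$.
\end{thm}

The toric counterpart of Theorem \ref{thm Plessis} is due to Amoroso \cite{Amoroso} and Plessis \cite{Plessis}. Conti, Del Corso, Plessis and Terracini \cite{CDPT} recently extended it to the fields $k_{S,1}$ with $S$ finite, under a condition on the valuations of $\Gamma$ above $S$. In all these results the orders of the radicals involve only finitely many primes.

For a general $A$ and radicals of arbitrary order, the lower bounds that we know from the literature are those valid for all algebraic points, and they decay like a power of the degree. See Masser \cite{Masser}, and Mello \cite{Mello} for the exponent $1+o(1)$ on elliptic curves with a supersingular place. Our main result replaces this power by the square of a logarithm.

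\begin{thm}\label{thm main}
Let $A/k$ be any abelian variety, $S$ a finite set of primes, and $\Gamma\subset k^*$ a finitely generated group containing no unit of infinite order. There is $c>0$ such that, for all $N\geq1$ and all $P\in A(k_{S,N})\setminus A_\tors$,
\[\hh(P)\geq \frac{c}{(\log 2N)^2}.\]
For $N=1$ the hypothesis on units is not needed.
\end{thm}

The case $N=1$ contains Theorem \ref{thm Plessis}, without its hypotheses on $p$ and on the reduction. The hypothesis on units always holds when $\Gamma\subset\Q^*$. So the theorem applies to every non-torsion point of every abelian variety over $\Q(\mu_\infty,2^{1/2},2^{1/3},\dots)$. The bound can also be written $c'/(\log 2D)^2$, where $D$ is the degree of $P$ over $k_{S,1}$ (Remark \ref{rqu degree}).

\begin{rqu}
We do not prove Conjecture \ref{conj}. We have been able to remove neither the factor $(\log 2N)^2$ nor the hypothesis on units. The factor comes from the number of terms in the determinant of Section \ref{sec det}. The hypothesis is there because our method uses ramification at fixed places.
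\end{rqu}

For an arbitrary $\Gamma$, we show that small points descend to the radicals of the units.

\begin{thm}\label{thm descent}
Let $\Gamma\subset k^*$ be finitely generated, $U=\Gamma\cap\OO_k^*$, and $S$ a finite set of primes. There are $c>0$, an integer $m_A\geq1$ and a finite extension $k_1/k$ with the following property. If $N\geq1$ and $P\in A(k_{S,N})$ satisfies $\hh(P)<c/(\log 2N)^2$, then $[m_A]P\in A(k_1(\mu_\infty,U^{1/N}))$.
\end{thm}

If $U$ is finite or $N=1$, the last field is $k_1(\mu_\infty)$. Theorem \ref{thm main} therefore follows from Theorem \ref{thm descent} and from Theorem \ref{thm BS} over $k_1$.

The main step towards Theorem \ref{thm descent} is a statement about a single radical over a variable base field.

\begin{defn}\label{def adm}
Let $v$ be a place of $k$ above a prime $p$, and let $H\geq1$. An extension $M=F(x)$ of degree $e$ of a number field $F\supset k$ is \emph{$(v,H)$-admissible} if
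\begin{enumerate}[i)]
\item $p\nmid e$, $\mu_e\subset F$ and $x^e\in F$;
\item $v$ is unramified in $F$, and each place of $F$ above $v$ is totally ramified in $M$;
\item $x$ is integral at the places above $v$, and $h(x)\leq H/e$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm tame}
Suppose that $A$ has semistable reduction at $v$, and let $H\geq1$. There is $c>0$ with the following property. Let $M/F$ be $(v,H)$-admissible of degree $e\geq2$, and let $P\in A(M)$ satisfy $\sigma P-P\notin A_\tors$ for all $\sigma\neq1$ in $\Gal(M/F)$. Then $\hh(P)\geq c/(\log e)^2$.
\end{thm}

Here is the idea. Multiplying $P$ by a power $m$ of $p$ of size about $\log e$ makes the $v$-adic expansions of its coordinates lacunary. In Section \ref{sec det} we show that a lacunary number of bounded height is the value at $x^m$ of an algebraic function of bounded degree. If $P$ is very small, this applies to sums of several of its conjugates. In Section \ref{sec tame} we obtain a contradiction from the branch points of these functions, which exist because $A$ contains no rational curve. Section \ref{sec descent} deals with wild ramification and proves Theorem \ref{thm descent}.

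Several ingredients are borrowed. Determinants with multiplicities go back to the proof by Cantor and Straus \cite{CS} of Dobrowolski's theorem. Treating the radical as an additional coordinate follows the link with the higher-dimensional Lehmer problem in \cite{Remond}. The operator $(\sigma-1)^2$ and Lemma \ref{lmm ball} follow the ramified case of \cite{BS}. Sen's theorem has been used for height gaps in $p$-adic Lie towers in \cite{CPT,CDPT}, among other places.

A known toric estimate now gives a version of \cite[Corollaire 1.11]{Plessis} for roots of all orders.

\begin{cor}
Let $\G=\G_m^n\times A$, and let $\Gamma\subset k^*$ be a finitely generated group containing no unit of infinite order. There are $c,\kappa>0$ such that, for all $N\geq 1$ and all $(\boldsymbol\alpha,P)\in\G(k(\mu_\infty,\Gamma^{1/N}))$ outside $\Gamma_\sat^n\times A_\tors$,
\[h(\alpha_1)+\dots+h(\alpha_n)+\hh(P)\geq c\,(\log 3N)^{-\kappa}.\]
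\end{cor}

\begin{proof}
If $P\notin A_\tors$, apply Theorem \ref{thm main}. Otherwise some $\alpha_i$ lies outside $\Gamma_\sat$. Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$ modulo torsion. Delsinne \cite{Delsinne} proved that if $r+1$ multiplicatively independent numbers generate an extension of $\Q(\mu_\infty)$ of degree $D$, then the product of their heights is at least $c(r)D^{-1}(\log 3D)^{-\kappa(r)}$. Apply this to $\gamma_1^{1/N},\dots,\gamma_r^{1/N},\alpha_i$, for which $D\leq[k:\Q]N^r$.
\end{proof}

\section{An interpolation determinant}\label{sec det}

Fix a place $v$ of $k$ above $p$, a uniformizer $\varpi$ of $k_v$ and a real number $H\geq1$. On algebraic extensions of $k_v$, the valuation $\ord$ is normalized by $\ord\varpi=1$. Put $\lambda=(\log \mathrm{N}v)/[k:\Q]$, where $\mathrm Nv$ is the cardinality of the residue field.

Let $M=F(x)$ be $(v,H)$-admissible of degree $e$. For a place $w\mid v$ of $M$, let $\OO_w$ and $\oo_w$ be the rings of integers of the completions $M_w$ and $F_w$. The extension $M_w/F_w$ is totally and tamely ramified, with group $\Gal(M/F)$. We fix a uniformizer $\pi_w$ of $M_w$ with $\pi_w^e\in F_w$. Then $\OO_w=\oo_w[\pi_w]$ and $\ord\pi_w=1/e$.

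\begin{defn}
An element $y\in M$ is \emph{$(m,j)$-lacunary} if $y\in\oo_w[\pi_w^m]+\varpi^j\OO_w$ for every $w\mid v$.
\end{defn}

\begin{prop}\label{prop alg}
Let $B\geq1$. There are integers $j,d\geq1$, depending only on $k,v,H,B$, with the following property. Let $M=F(x)$ be $(v,H)$-admissible of degree $e\geq16$, and let $m$ be the least power of $p$ with $m\geq64j\lceil\log e\rceil$. If $y\in M$ is $(m,j)$-lacunary and $h(y)\leq B$, there is an irreducible $R\in F[t,Y]$ such that
\[R(x^m,y)=0,\qquad 1\leq\deg_YR\leq d,\qquad \deg_tR\leq e/\log e.\]
\end{prop}

We first prove a zero lemma.

\begin{lmm}\label{lmm zero}
Let $M=F(X)$ be an extension of number fields of degree $e$, and let $y\in M$. Let $T\geq1$, $0\leq I<e$ and $J\geq0$ be integers with $(I+1)(J+1)>2eT$. Then at least one of the following holds.
\begin{enumerate}[a)]
\item The polynomials of $F[t,Y]$ of bidegree at most $(2I,2J)$ map onto $M[Y]/(Y-y)^T$ under $t\mapsto X$.
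\item There is an irreducible $R\in F[t,Y]$ with $R(X,y)=0$, $1\leq\deg_YR\leq J/(T+1)$ and $\deg_tR\leq I/(T+1)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\mathfrak a_n$ be the kernel of the surjection $F[t,Y]\to M[Y]/(Y-y)^n$. The target is a local ring of dimension $en$ over $F$. By counting dimensions, $\mathfrak a_{2T}$ contains a polynomial $G\neq0$ of bidegree at most $(I,J)$. The derivatives $\partial_Y^\tau G$ with $0\leq\tau\leq T$ lie in $\mathfrak a_T$. Let $G_0$ be their greatest common divisor.

Suppose that $G_0(X,y)=0$, and let $R$ be an irreducible factor of $G_0$ vanishing at $(X,y)$. It involves $Y$, because $\deg_tR\leq I<e$. Thus $R\nmid\partial_YR$. Since $R$ divides $\partial_Y^\tau G$ for all $\tau\leq T$, it follows that $R^{T+1}\mid G$. This gives b).

Suppose that $G_0(X,y)\neq0$. Then $G_0$ is invertible modulo $\mathfrak a_T$, so the polynomials $(\partial_Y^\tau G)/G_0$ lie in $\mathfrak a_T$. They have no common factor. As $F$ is infinite, some linear combination $G_2$ of them is coprime to $G_1=G/G_0$.

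Let $(a_i,b_i)\leq(I,J)$ be the exact bidegree of $G_i$. The curves defined by $G_1$ and $G_2$ in $\PP^1\times\PP^1$ meet in a finite scheme $Z$. The Koszul complex resolves $\OO_Z(2I,2J)$ by the sheaves
\[\OO(2I-a_1-a_2,\,2J-b_1-b_2),\qquad \bigoplus_{i=1,2}\OO(2I-a_i,\,2J-b_i),\qquad \OO(2I,2J).\]
All the bidegrees are non-negative, so these sheaves have no higher cohomology. Hence the polynomials of bidegree at most $(2I,2J)$ map onto $H^0(\OO_Z(2I,2J))$. They therefore map onto $F[t,Y]/(G_1,G_2)$, and onto its quotient $F[t,Y]/\mathfrak a_T$. This gives a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop alg}]
Put
\[\delta=\min\Big\{\frac12,\frac{\lambda}{256pH}\Big\},\quad C=2+\frac{6(1+B)}{\delta},\quad j=\Big\lfloor\frac{2C}{\lambda}\Big\rfloor+1,\quad d=\Big\lceil\frac3\delta\Big\rceil,\]
and
\[T=\lceil\log e\rceil,\qquad I=\lfloor\delta e\rfloor,\qquad J=\lceil2T/\delta\rceil\leq3T/\delta,\qquad X=x^m.\]
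We have $64jT\leq m<64pjT$, and $M=F(X)$ because $m$ is prime to $e$. Lemma \ref{lmm zero} applies, and its case b) is the desired conclusion. We assume a) and seek a contradiction.

Choose $eT$ monomials $t^iY^l$, with $i\leq2I$ and $l\leq2J$, whose images form an $F$-basis of $M[Y]/(Y-y)^T$. Then
\[\Delta=\det\left((\sigma X)^i\binom{l}{\tau}(\sigma y)^{l-\tau}\right)\neq0.\]
Here the columns are indexed by the chosen monomials, and the rows by the pairs $(\sigma,\tau)$ with $\sigma\in\Gal(M/F)$ and $0\leq\tau<T$. The entries with $\tau>l$ are zero.

For a place $w$ of $M$, let $|\cdot|_w$ extend the usual absolute value of $\Q_w$, and put $n_w=[M_w:\Q_w]/[M:\Q]$.

\underline{Places not above $v$}. The determinant has at most $(eT)^{eT}$ terms, and the binomial coefficients are at most $2^{2J}$. Bounding the entries row by row gives
\begin{equation}\label{eq upper}
\begin{aligned}
\frac1{eT}\sum_{w\nmid v}n_w\log|\Delta|_w&\leq\log(eT)+2J\log2+2Jh(y)+2Ih(X)\\
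&\leq CT+2\delta Hm\leq CT+\tfrac12\lambda jT.
\end{aligned}
\end{equation}

\underline{Places above $v$}. Fix $w\mid v$ and write $\pi=\pi_w$. The eigenspaces of $\Gal(M/F)$ in $M_w$ are the lines $F_w\pi^n$ with $0\leq n<e$. Since $x$ is an integral eigenvector, it lies in $\oo_w\pi^n$ for one such $n$. So there are polynomials $\phi_1,\phi_2\in\oo_w[Z]$ and an element $\eta\in\varpi^j\OO_w$ with
\[X=\phi_1(\pi^m),\qquad y=\phi_2(\pi^m)+\eta.\]
To a polynomial $\Phi\in\oo_w[Z,E]$ attach the column with entries $\frac1{\tau!}\partial_E^\tau\Phi(\sigma\pi^m,\sigma\eta)$. The columns of $\Delta$ are those attached to the polynomials $\phi_1(Z)^i(\phi_2(Z)+E)^l$. By multilinearity, $\Delta$ is an $\oo_w$-linear combination of determinants whose columns are attached to $eT$ distinct monomials $Z^aE^b$.

Call $am/e+jb$ the weight of $Z^aE^b$. In the column of this monomial, the entry in row $(\sigma,\tau)$ has valuation at least the weight minus $j\tau$. The number of monomials of weight less than $4jT$ is at most
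\[4T\Big(\frac{4jTe}{m}+1\Big)\leq\frac{eT}4+4T\leq\frac{eT}2.\]
So the weights of $eT$ distinct monomials add up to at least $2jeT^2$. The sum of $j\tau$ over all rows is at most $jeT^2/2$. Therefore $\ord\Delta\geq jeT^2$ at every $w\mid v$. Since $\sum_{w\mid v}n_w\log|\varpi|_w=-\lambda$, we obtain
\begin{equation}\label{eq lower}
\frac1{eT}\sum_{w\mid v}n_w\log|\Delta|_w\leq-\lambda jT.
\end{equation}

By the product formula, \eqref{eq upper} and \eqref{eq lower} give $\lambda j\leq2C$. This contradicts the choice of $j$.
\end{proof}

\section{Proof of Theorem \ref{thm tame}}\label{sec tame}

In this section $A$ has semistable reduction at $v$. We fix an embedding $\overline k\subset\overline{k_v}$ and write $\overline{\OO}_v$ for the valuation ring of $\overline{k_v}$.

\subsection{Metric inequalities}\label{ss metric}
Let $\cA$ be the Néron model of $A$ over the local ring of $\OO_k$ at $v$, and let $\cA^0$ be its identity component. The scheme $\cA$ admits an immersion $\iota$ in a projective space \cite[\S6.4, Theorem 1]{BLR}. We compose $(\iota,\iota\circ[-1])$ with the Segre map and change coordinates. This gives an immersion $\cA\to\PP^n$ which sends the zero section to $(1:0:\dots:0)$ and for which $L=\OO(1)|_A$ is symmetric.

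Let $u_1,\dots,u_n$ be the affine coordinates around the origin. We may take for $\hh$ the Néron--Tate height of $L$. There is then a constant $C_A\geq 0$ such that, whenever the $u_i$ are defined at $Q$,
\begin{equation}\label{eq weil}
h(u_i(Q))\leq\hh(Q)+C_A.
\end{equation}

Let $z=(z_1,\dots,z_g)$ be parameters of the formal group of $\cA$. The $u_i$ are power series in $z$ with $v$-integral coefficients and no constant term. Let $\widehat A\subset\cA^0(\overline{\OO}_v)$ be the kernel of reduction. For $\rho>0$, let $\widehat A(\rho)$ be the subgroup where $\ord z_i\geq\rho$ for all $i$. Since $[p](z)=pz$ up to terms of degree at least $2$,
\begin{equation}\label{eq contraction}
[p]\widehat A(\rho)\subset\widehat A(\min\{\rho+1,2\rho\}).
\end{equation}

\begin{lmm}\label{lmm inertia}
Let $\sigma$ belong to the inertia subgroup of $\Gal(\overline{k_v}/k_v)$. Let $K'\subset\overline{k_v}$ be an extension of $k_v$ stable under $\sigma$. Let $\rho>0$ be such that $\ord(\sigma y-y)\geq\rho$ for all integral $y\in K'$. Then $(\sigma-1)^2A(K')\subset\widehat A(\rho)$.
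\end{lmm}

\begin{proof}
By Raynaud's uniformization \cite[\S1]{BL}, the inertia module $A(\overline{k_v})/\cA^0(\overline{\OO}_v)$ is a quotient of $\Hom(\mathcal X,\Q)$, where $\mathcal X$ is the character group of the toric part of the reduction. Inertia acts trivially on this group. So for $P\in A(K')$, the point $Q=(\sigma-1)P$ is an integral $K'$-point of $\cA^0$. By hypothesis, $Q$ and $\sigma Q$ are congruent modulo the elements of valuation at least $\rho$.
\end{proof}

\begin{lmm}\label{lmm ball}
Let $\rho,\theta>0$. There is $c>0$ such that $\hh(Q)\geq c$ for every non-torsion $Q\in A(\overline k)$ having at least a proportion $\theta$ of its $k$-conjugates in $\widehat A(\rho)$.
\end{lmm}

\begin{proof}
Put $\rho'=(C_A+1)/(\lambda\theta)$. By \eqref{eq contraction} there is an integer $s$ with $[p^s]\widehat A(\rho)\subset\widehat A(\rho')$. The point $Q'=[p^s]Q$ is non-zero, so some $y=u_i(Q')$ is non-zero. The places above $v$ give $h(y)=h(1/y)\geq\lambda\theta\rho'$. By \eqref{eq weil} we get $\hh(Q')\geq1$, that is, $\hh(Q)\geq p^{-2s}$.
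\end{proof}

\begin{lmm}\label{lmm lac}
Let $M/F$ be $(v,H)$-admissible, $m$ a power of $p$, and $j\geq1$. Suppose that $Q\in A(M)$ lies in the kernel of reduction at every $w\mid v$. Then the numbers $u_i([p^{j-1}m]Q)$ are $(m,j)$-lacunary.
\end{lmm}

\begin{proof}
Fix $w\mid v$ and put $\mathcal R=\oo_w[\pi_w^m]$. This is a closed subring of $\OO_w$. The closed subring $\mathcal R+\varpi\OO_w$ contains the $m$-th power of every element of $\OO_w=\oo_w[\pi_w]$.

In characteristic $p$ the differential of $[p]$ vanishes. Hence, modulo $\varpi$, the components of $[m](z)$ are power series in $z_1^m,\dots,z_g^m$. The parameters of $[m]Q$ therefore lie in $\mathcal R+\varpi\OO_w$. In other words $[m]Q=Q'+Q''$, where $Q'\in\widehat A$ has its parameters in $\mathcal R$ and $Q''\in\widehat A(1)$.

The point $[p^{j-1}]Q'$ again has its parameters in $\mathcal R$, and $[p^{j-1}]Q''\in\widehat A(j)$ by \eqref{eq contraction}. So $u_i([p^{j-1}m]Q)$ is congruent modulo $\varpi^j$ to $u_i([p^{j-1}]Q')\in\mathcal R$.
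\end{proof}

\subsection{Algebraic functions with values in $A$}
Let $M=F(X)$ have degree $e$ over a number field $F\supset k$, with $\mu_e\subset F$ and $X^e\in F$. Let $\Omega$ be an algebraic closure of $\overline k(t)$, and fix a place of $\Omega$ above $t=X$. It defines a specialization map $\spe$ from its valuation ring to $\overline k$, and a homomorphism $\spe:A(\Omega)\to A(\overline k)$.

For $f$ in $\Omega$ or in $A(\Omega)$, put $\deg f=[F(t,f):F(t)]$. Let $\hgt f$ be the Weil height of $f$ over $F(t)$, normalized by $\hgt t=1$. Explicitly, $\deg f\cdot\hgt f$ is the degree over $F$ of the polar divisor of $f$, respectively of $f^*L$, on the smooth projective curve with function field $F(t,f)$.

On $\Omega$, the height of a sum or a product is at most the sum of the heights. On $A(\Omega)$, the height is a non-negative quadratic form, since $A$ is constant and $L$ is symmetric and ample. Moreover $\hgt u_i(f)\leq\hgt f$.

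\begin{lmm}\label{lmm liouville}
If $f$ is a non-zero element of $\Omega$ or of $A(\Omega)$ with $\spe f=0$, then $\deg f\cdot\hgt f\geq e$.
\end{lmm}

\begin{proof}
If $f\in\Omega$, it vanishes at a place of $F(t,f)$ whose residue field contains $F(X)=M$. Its divisor of zeros thus has degree at least $e$. If $f\in A(\Omega)$, apply this to a non-zero coordinate $u_i(f)$.
\end{proof}

For $f\in A(\Omega)$, let $\mathrm{Br}(f)$ be the set of points of $\overline k^*$ above which $\overline k(t,f)/\overline k(t)$ ramifies. If $f\notin A(\overline k)$, this set is non-empty. Indeed, a cover of $\PP^1$ ramified only above $0$ and $\infty$ is a rational curve, and $A$ contains no rational curve.

\begin{lmm}\label{lmm rotate}
Let $f\in A(\Omega)$ with $\spe f\in A(M)$. Let $\sigma\in\Gal(M/F)$ and $\zeta=\sigma X/X$. There are $f_\sigma\in A(\Omega)$ and an $F(t)$-conjugate $f'$ of $f$ such that
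\[\spe f_\sigma=\sigma(\spe f),\quad\deg f_\sigma=\deg f,\quad\hgt f_\sigma=\hgt f,\quad\mathrm{Br}(f_\sigma)=\zeta^{-1}\mathrm{Br}(f').\]
\end{lmm}

\begin{proof}
Extend $\sigma$ to $\overline k$, and then to an automorphism $\psi$ of $\Omega$ with $\psi(t)=\zeta t$. We have $\psi(t-X)=\zeta(t-X)$. After composing $\psi$ with an element of $\Gal(\Omega/\overline k(t))$, we may therefore assume that it preserves the chosen place. Then $\spe\circ\,\psi=\sigma\circ\spe$.

Put $f_\sigma=\psi f$. The degree and the height are unchanged, because $\psi$ induces an $F$-automorphism of $F(t)$. Finally, write $\psi=\psi_0\psi_1$, where $\psi_0$ is $\overline k$-linear with $\psi_0(t)=\zeta t$ and $\psi_1\in\Gal(\Omega/F(t))$. The last equality holds with $f'=\psi_1f$.
\end{proof}

\begin{lmm}\label{lmm branch}
Let $f_1,\dots,f_q\in A(\Omega)$. Suppose that each $\mathrm{Br}(f_i)$ contains a point $\beta_i$ lying in no $\mathrm{Br}(f_l)$ with $l\neq i$. Then $\deg(f_1+\dots+f_q)\geq2^q$.
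\end{lmm}

\begin{proof}
Choose $\tau_i\in\Gal(\Omega/\overline k(t))$ in the inertia group of a place above $\beta_i$, such that $\delta_i=\tau_if_i-f_i\neq0$. For $l\neq i$, the element $\tau_i$ fixes all the $\overline k(t)$-conjugates of $f_l$. So for every subset $E\subset\{1,\dots,q\}$, the point $\sum_if_i+\sum_{i\in E}\delta_i$ is a conjugate of $\sum_if_i$.

It remains to see that these $2^q$ points are distinct. If they are not, some $\delta_i$ is an integral linear combination of the $\delta_l$ with $l\neq i$, and so it is fixed by $\tau_i$. Then $\tau_i^sf_i=f_i+[s]\delta_i$ for all $s\geq 1$. As $f_i$ has finitely many conjugates, $\delta_i$ is torsion, and hence it lies in $A(\overline k)$. But $\tau_if_i$ and $f_i$ have the same reduction at the place above $\beta_i$ used to choose $\tau_i$. Thus $\delta_i=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm tame}}
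Let $j$ and $d$ be given by Proposition \ref{prop alg} for $B=C_A+1$. Put $D=d^n$, and fix an integer $q$ with $2^q>D$. These numbers depend only on $k,A,v,H$. The same is true of the implied constants below, and of the threshold meant by ``$e$ large''.

Let $\sigma$ generate $\Gal(M/F)$, and put $Q_0=(\sigma-1)^2P$. Then $\hh(Q_0)\leq16\hh(P)$. On $A(M)\otimes\C$ the operator $\sigma$ is diagonalizable, and $(\sigma-1)^2$ kills only its fixed space. So the classes of $P$ and $Q_0$ have the same stabilizer, which is trivial. In particular $Q_0\notin A_\tors$, and every non-zero multiple of $Q_0$ generates $M$ over $F$.

By Lemma \ref{lmm inertia}, all the $k$-conjugates of $Q_0$ lie in $\widehat A(1/e)$. When $e$ is bounded, Lemma \ref{lmm ball} thus gives the result. We now take $e$ large.

Let $m$ be as in Proposition \ref{prop alg}, so that $m\ll\log e$. Put $X=x^m$ and $Q=[p^{j-1}m]Q_0$. It suffices to derive a contradiction from the assumption
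\begin{equation}\label{eq small}
16\,q^2(p^{j-1}m)^2\,\hh(P)\leq1.
\end{equation}

\underline{First step}: \emph{let $Q'$ be a sum of at most $q$ conjugates of $Q$ over $F$. Then $Q'=\spe f$ for some $f\in A(\Omega)$ with $\deg f\leq D$ and $\hgt f\leq ne/\log e$. Moreover, the union of the sets $\mathrm{Br}(f')$, over the $F(t)$-conjugates $f'$ of $f$, has at most $2nde/\log e$ elements.}

By \eqref{eq small} we have $\hh(Q')\leq1$. So the numbers $y_i=u_i(Q')$ have height at most $B$. They are $(m,j)$-lacunary by Lemma \ref{lmm lac}. Let $R_i$ be the polynomial attached to $y_i$ by Proposition \ref{prop alg}.

The leading coefficient of $R_i$ in $Y$ has degree less than $e$, so it does not vanish at $X$. Hence $R_i(t,Y)$ has a root $\tilde y_i\in\Omega$ with $\spe\tilde y_i=y_i$. This root satisfies
\[\deg\tilde y_i\leq d,\qquad \hgt\tilde y_i=\deg_tR_i/\deg_YR_i\leq e/\log e.\]

Fix finitely many equations over $k$ defining $A$ in the affine chart, and let $\Theta$ be one of them. The element $\Theta(\tilde y_1,\dots,\tilde y_n)$ specializes to $0$. It has degree at most $D$ and height $\ll e/\log e$. For $e$ large, it vanishes by Lemma \ref{lmm liouville}. So $f=(1:\tilde y_1:\dots:\tilde y_n)$ lies in $A(\Omega)$, and it has the required specialization, degree and height.

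The branch points of the conjugates of $f$ are zeros of the non-zero polynomials $\mathrm{Res}_Y(R_i,\partial_YR_i)$. Each of these has degree at most $2de/\log e$. This completes the first step.

\underline{Second step}: \emph{the contradiction.} Let $f$ be given by the first step for $Q'=Q$. If $f$ were in $A(\overline k)$, we would have $f=Q$ and $\deg f=e>D$. So $\mathrm{Br}(f')\neq\emptyset$ for every $F(t)$-conjugate $f'$ of $f$. Let $\mathcal B$ be the union of these sets, and let $\mathcal B_0\subset\mathcal B$ be a set of at most $D$ points meeting each of them.

For $e$ large we have $2q\,|\mathcal B_0|\,|\mathcal B|<e$. We can therefore choose $\zeta_1,\dots,\zeta_q\in\mu_e$, one after the other, such that
\[\zeta_i^{-1}\mathcal B_0\cap\zeta_l^{-1}\mathcal B=\emptyset\qquad\text{for all }i\neq l.\]
Let $\sigma_i\in\Gal(M/F)$ be defined by $\sigma_iX=\zeta_iX$, and let $f_i=f_{\sigma_i}$ be as in Lemma \ref{lmm rotate}. The set $\mathrm{Br}(f_i)$ is contained in $\zeta_i^{-1}\mathcal B$ and meets $\zeta_i^{-1}\mathcal B_0$. By Lemma \ref{lmm branch},
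\begin{equation}\label{eq big}
\deg(f_1+\dots+f_q)\geq2^q>D.
\end{equation}

On the other hand, let $f^*$ be given by the first step for $Q'=\sigma_1Q+\dots+\sigma_qQ$. The point $f_1+\dots+f_q-f^*$ specializes to $0$. Its degree is at most $D^{q+1}$, and its height is at most $(q+1)^2ne/\log e$. For $e$ large, it vanishes by Lemma \ref{lmm liouville}. Since $\deg f^*\leq D$, this contradicts \eqref{eq big}. \qed

\section{Proof of Theorem \ref{thm descent}}\label{sec descent}

We may enlarge $k$, so we assume that $A$ is semistable everywhere. All the fields in the statement contain $\mu_\infty$, and $\Gamma/U$ is torsion-free. So we may also assume that $\Gamma$ is free, with a basis $\gamma_1,\dots,\gamma_r$ part of which is a basis of $U$.

Put $\mathcal L=k(\Gamma_\sat)$ and $\cG=\Gal(\mathcal L/k)$. Compatible systems of roots of unity and of roots of the $\gamma_i$ define an embedding
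\[(b,\chi):\cG\longrightarrow\widehat\Z^r\rtimes\widehat\Z^*=\prod_p\big(\Z_p^r\rtimes\Z_p^*\big),\]
where $\chi$ is the cyclotomic character and $b$ is the Kummer cocycle. By Kummer theory over number fields, its image is open (see for instance \cite{PS}).

For a prime $p$ and $n\geq1$, let $\cG_p(n)$ be the subgroup of the $p$-th factor defined by $b\equiv0$ and $\chi\equiv1\pmod{p^n}$. For $n$ large it is a normal subgroup of $\cG$. Its fixed field is then the union of the fields $k(\Gamma^{1/(p^nN)})$ with $p\nmid N$.

\subsection{Descent at a fixed prime}
The next lemma is a variant of a theorem of Ribet. Results of this kind are known (see \cite{MO}), and we include the short proof.

\begin{lmm}\label{lmm torsion}
The torsion subgroup of $A(\mathcal L)$ is finite.
\end{lmm}

\begin{proof}
The group $\mathcal H=\Gal(\mathcal L/k(\mu_\infty))\subset\widehat\Z^r$ is abelian, and $\cG$ acts on it by conjugation through $\chi$. Let $V\neq0$ be a continuous representation of $\cG$ over $\mathbb F_\ell$ or $\Q_\ell$, of dimension at most $2g$. Let $\xi$ be an eigenvalue of an element of $\mathcal H$ on $V$. Then $\xi^a$ is an eigenvalue of the same element for every $a\in\chi(\cG)$.

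Since $\chi(\cG)$ has index at most $[k:\Q]$ in $\widehat\Z^*$, the set $\{\xi^a\mid a\in\widehat\Z^*\}$ has at most $2g[k:\Q]$ elements. So $\xi$ is a root of unity whose order divides an integer $s$ depending only on $g$ and $k$. The commutative group $\mathcal H^s$ of $s$-th powers thus acts unipotently on $V$, and it fixes a non-zero vector.

The fixed field of $\mathcal H^s$ is $k_2(\mu_\infty)$ for some number field $k_2$. By Ribet's theorem \cite{Ribet}, $A(k_2(\mu_\infty))$ has finite torsion. Taking $V=A(\mathcal L)[\ell]$, we see that this group vanishes for almost all $\ell$. Taking for $V$ the rational $\ell$-adic Tate module of $A(\mathcal L)$, we see that $A(\mathcal L)[\ell^\infty]$ is finite for all $\ell$.
\end{proof}

Let $m_A$ be the order of this torsion subgroup. Then $\Lambda=[m_A]A(\mathcal L)$ is a torsion-free $\cG$-module.

\begin{prop}\label{prop wild}
Let $p$ be a prime. There are $n_0\geq1$ and $c>0$ such that $\cG_p(n_0)\subset\cG$ and every $P\in\Lambda$ with $\hh(P)<c$ is fixed by $\cG_p(n_0)$.
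\end{prop}

\begin{proof}
Fix a place $v\mid p$ of $k$ and use the notation of \S\ref{ss metric}. Fix $n_1$ with $\cG_p(n_1)\subset\cG$. The wild inertia subgroup of $\Gal(\overline{k_v}/k_v)$ maps to the $p$-th factor, and its image under $\chi$ is infinite. So it contains an element $\sigma_0$ mapping to $\cG_p(2)$ with $\chi(\sigma_0)\neq1$. Let $c_1$ be the $p$-adic valuation of $\chi(\sigma_0)-1$, and put $c_2=2c_1+n_1$.

Let $P\in\Lambda$, and let $n\geq n_1$ be minimal such that $\cG_p(n)$ fixes $P$. We assume that $n$ exceeds a large constant, and we bound $\hh(P)$ from below independently of $n$. Put $l=n-1-c_2$ and $\sigma=\sigma_0^{p^l}$. Then $\sigma$ maps to $\cG_p(l)$, and $\chi(\sigma)-1$ has valuation $l+c_1$.

\underline{First step}: \emph{$\sigma$ moves a conjugate of $P$.} Let $\mathcal N$ be the closed normal subgroup of $\cG$ generated by $\sigma$. Taking commutators of $\sigma$ with the translations in $p^{n_1}\Z_p^r$, we see that $\mathcal N$ contains the translations in $p^{l+c_1+n_1}\Z_p^r$. It also contains $\sigma'=\sigma^{p^{c_1+n_1}}\in\cG_p(l+c_1+n_1)$, and hence the element $(0,\chi(\sigma'))$. Now $\chi(\sigma')$ generates $1+p^{l+c_2}\Z_p$ topologically. Therefore $\mathcal N\supset\cG_p(n-1)$.

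By the minimality of $n$, the element $\sigma$ cannot fix all the conjugates of $P$. Replacing $P$ by a conjugate, we assume that $\sigma P\neq P$. Since $\Lambda$ is torsion-free and the orbit of $P$ is finite, $Q=(\sigma-1)^2P$ is non-torsion.

\underline{Second step}: \emph{a congruence.} Let $K$ be the completion of the maximal unramified extension of $k_v$. Put $K_i=K(\Gamma^{1/p^i})$ and $K_\infty=\bigcup_iK_i$. The group $\mathcal I=\Gal(K_\infty/K)$ is an infinite closed subgroup of $\Z_p^r\rtimes\Z_p^*\subset\mathrm{GL}_{r+1}(\Z_p)$. Its congruence subgroups $\mathcal I(i)=\Gal(K_\infty/K_i)$ form a Lie filtration for $i$ large. Sen's theorem \cite{Sen} compares them with the ramification groups in upper numbering: there is a constant $c_3$ such that, for $i$ large,
\[\mathcal I^{\,i\ord p+c_3}\subset\mathcal I(i)\subset\mathcal I^{\,i\ord p-c_3}.\]

Put $u=l\ord p-c_3$. Then $\sigma\in\mathcal I^u$, and $\mathcal I^{u-1}\subset\mathcal I(l-c_4)$ for a constant integer $c_4\geq0$. The image of $\sigma$ in $\overline{\mathcal I}=\Gal(K_n/K)$ lies in the ramification group with lower index
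\[\int_0^u[\overline{\mathcal I}:\overline{\mathcal I}^{\,s}]\,ds\ \geq\ [\mathcal I:\mathcal I(l-c_4)]\ \geq\ \rho\,[K_n:K],\qquad\rho=p^{-(r+1)(1+c_2+c_4)}.\]
So a uniformizer $\pi$ of $K_n$ satisfies $\ord(\sigma\pi/\pi-1)\geq\rho$.

Let $N$ be prime to $p$. As $\sigma$ lies in wild inertia, $\sigma(\pi^{1/N})/\pi^{1/N}$ is a principal unit. Its $N$-th power is $\sigma\pi/\pi$, so it satisfies the same inequality. The elements $\pi^{1/N}$ generate, over the integers of $K$, the integers of the maximal tame extension of $K_n$. Hence $\ord(\sigma y-y)\geq\rho$ for every integer $y$ of this extension. This extension contains the fixed field of $\cG_p(n)$. By Lemma \ref{lmm inertia},
\begin{equation}\label{eq wild}
(\sigma-1)^2\tau P\in\widehat A(\rho)\qquad\text{for all }\tau\in\cG.
\end{equation}

\underline{Third step}: \emph{conclusion.} Consider the elements $\tau\in\cG$ whose $p$-th component lies in $\cG_p(n-l)$. They form a subgroup of index at most $p^{(r+1)(1+c_2)}$, and they commute with $\sigma$ modulo $\cG_p(n)$. For such $\tau$ we have $\tau Q=(\sigma-1)^2\tau P$, which lies in $\widehat A(\rho)$ by \eqref{eq wild}.

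Lemma \ref{lmm ball}, with $\theta=p^{-(r+1)(1+c_2)}$, now bounds $\hh(Q)$ from below independently of $n$. Since $\hh(Q)\leq16\hh(P)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm descent}}
Enlarge $S$ so that it contains the residue characteristics of the finitely many places at which some element of $\Gamma$ is not a unit. Removing from $N$ its prime factors in $S$ does not change $k_{S,N}$. So we may assume that $N$ is prime to $S$.

Let $P_0\in A(k_{S,N})$ satisfy $\hh(P_0)<c/(\log2N)^2$, with $c$ small enough. Put $P=[m_A]P_0\in\Lambda$. By Proposition \ref{prop wild}, there is a constant $n_0$ such that $\prod_{p\in S}\cG_p(n_0)$ is contained in $\cG$ and fixes $P$. Put $s_0=\prod_{p\in S}p^{n_0}$ and $k'=k(\Gamma^{1/s_0})$. This number field does not depend on $N$ or $P$.

Suppose that $\tau\in\cG$ fixes $k'$, $\Gamma^{1/N}$ and the roots of unity of order prime to $S$. Then $\tau$ is the product of an element of $\prod_{p\in S}\cG_p(n_0)$ and an element fixing $k_{S,N}$. So $\tau$ fixes $P$. Hence $P$ is rational over
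\[M_1=k'(\mu_{N_1},\Gamma^{1/N})\]
for some multiple $N_1$ of $N$ prime to $S$. We regard $\Gal(M_1/k'(\mu_{N_1}))$ as a subgroup of $\Hom(\Gamma,\mu_N)$.

Let $v$ be a finite place of $k'$, viewed as a valuation onto $\Z$, with $v(\Gamma)\neq0$. Its residue characteristic lies in $S$, so it does not divide $N_1$. The inertia group in $M_1/k'$ of \emph{every} place above $v$ is therefore the cyclic group
\[I_v=\{\gamma\mapsto\zeta^{v(\gamma)}\mid\zeta\in\mu_N\}\subset\Hom(\Gamma,\mu_N).\]
Let $e_1\mid N$ be its order and $F$ its fixed field. Put $M=F(P)$ and $e=[M:F]$.

Fix $\gamma\in\Gamma$ such that $v(\gamma)$ is the positive generator of $v(\Gamma)$. The group $I_v$ acts on $\gamma^{1/N}$ through a faithful character. So $x=(\gamma^{1/N})^{e_1/e}$ satisfies
\[M=F(x),\qquad x^e\in F,\qquad h(x)\leq h(\gamma)/e.\]
Thus $M/F$ is $(v,H)$-admissible over $k'$, with $H=\max\{1,h(\gamma)\}$. Since $\Lambda$ is torsion-free, $\sigma P-P\notin A_\tors$ for every $\sigma\neq1$ in $\Gal(M/F)$. If $e\geq2$, Theorem \ref{thm tame} gives $\hh(P)\gg(\log e)^{-2}\geq(\log2N)^{-2}$, which is false for $c$ small. Therefore $P$ is fixed by $I_v$. This holds for each of the finitely many such places $v$.

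These valuations generate a subgroup of finite index, say $m_0$, in $\Hom(\Gamma/U,\Z)$. So the groups $I_v$ generate a group containing the $m_0$-th powers in $\Hom(\Gamma/U,\mu_N)$. Put $k_1=k'(\Gamma^{1/m_0})$. An element of $\cG$ fixing $k_1(\mu_\infty,U^{1/N})$ has $\chi=1$ and $b\in m_0\widehat\Z^r$. Moreover, the coordinates of $b$ corresponding to $U$ vanish modulo $N$. Its restriction to $M_1$ is thus one of these $m_0$-th powers, and it fixes $P$. Hence $P\in A(k_1(\mu_\infty,U^{1/N}))$. \qed

\begin{rqu}\label{rqu degree}
The group $\Gal(\mathcal L/k_{S,1})$ has finite index, say $b_0$, in $\prod_{p\notin S}\Z_p^r$. So a point of $A(\mathcal L)$ of degree $D$ over $k_{S,1}$ is rational over $k_{S,b_0D}$. Under the hypotheses of Theorem \ref{thm main}, every non-torsion $P\in A(k(\Gamma_\sat))$ therefore satisfies
\[\hh(P)\geq \frac{c'}{(\log 2D)^2},\qquad D=[k_{S,1}(P):k_{S,1}],\]
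with $c'>0$ independent of $P$.
\end{rqu}

\end{document}
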